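\documentclass[10pt]{amsart}
\usepackage[a4paper,bottom=35mm]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Obs}{Obs}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\SA}{\mathcal{SA}}
\newcommand{\PSLC}{PSL(2,\CC)}
\newcommand{\SLC}{SL(2,\CC)}
\newcommand{\eps}{\varepsilon}
\newcommand{\Step}[1]{\par\smallskip\noindent\textbf{#1}\ }

\begin{document}

\title[The obstruction theorem for circle-valued angle structures]
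{A direct proof of the obstruction theorem\\ for circle-valued angle structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hodgson, Kricker and Siejakowski matched the components of the spaces of circle-valued angle structures on an ideal triangulation with the obstruction classes for lifting $\PSLC$-representations to $\SLC$. We give a short proof of their theorem, in both its absolute and its relative form. One monomial formula expresses every angle structure in terms of a circle-valued cocycle on the boundary and a sign on each face. The boundary cocycle ranges over a connected group, and the signs form the obstruction cocycle. The proof needs neither Neumann's chain complex nor integer angle structures, flattenings or parity conditions.
\end{abstract}

\maketitle
\tableofcontents

%======================================================================
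\section{Introduction}
%======================================================================

Luo \cite{Luo} attached to a triangulated $3$-manifold a compact space of \emph{circle-valued angle structures}, which contains the phases of all solutions of Thurston's gluing equations. Hodgson, Kricker and Siejakowski \cite{HKS}, motivated by the asymptotics of the meromorphic 3D-index, determined the components of this space and identified them with obstruction classes. This note gives an elementary proof of their theorem. We first set up the notation needed to state it.

Let $M$ be a compact, connected, oriented $3$-manifold bounded by $n\geq1$ tori, and let $\T$ be any ideal triangulation of its interior, with $N$ tetrahedra. Write $Q(\T)$ for the set of normal quadrilateral types. A tetrahedron contains three of them, $\square,\square',\square''$, each facing a pair of opposite edges; we order them anticlockwise as seen from a vertex. For an edge $E$ of $\T$, let $G(E,\square)$ count the tetrahedral edges that face $\square$ and are glued to $E$.

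\begin{definition}\label{def:SA}
The space $\SA(\T)$ of \emph{$S^1$-valued angle structures} consists of the functions $\omega\colon Q(\T)\to S^1$ such that, for all $\square$ and all $E$,
\[
\omega(\square)\,\omega(\square')\,\omega(\square'')=-1,
\qquad
\prod_{\square}\omega(\square)^{G(E,\square)}=1 .
\]
We call these the \emph{tetrahedron equations} and the \emph{edge equations}.
\end{definition}

The boundary of $M$ inherits a triangulation, and each corner of a boundary triangle belongs to a quadrilateral type. A \emph{peripheral curve} is an oriented essential simple closed curve $\gamma\subset\partial M$, taken in normal position. Let $G(\gamma,\square)$ be the number of times $\gamma$ cuts off a corner of type $\square$, with anticlockwise passages counted positively and clockwise ones negatively.

\begin{definition}\label{def:SA0}
The \emph{angle-holonomy} of $\omega$ along $\gamma$ is $\prod_\square\omega(\square)^{G(\gamma,\square)}$. If it is $1$ for all peripheral curves, then $\omega$ is \emph{peripherally trivial}. Such structures form the subspace $\SA_0(\T)\subset\SA(\T)$.
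\end{definition}

\subsection{Components and obstruction classes}

A representation $\rho\colon\pi_1(M)\to\PSLC$ has a class $\Obs(\rho)\in H^2(M;\ZZ_2)$ which obstructs lifting it to $\SLC$. Call $\rho$ \emph{boundary-parabolic} if the image of each peripheral subgroup is conjugate to a group of translations $w\mapsto w+c$. In that case there is also a class $\Obs_0(\rho)\in H^2(M,\partial M;\ZZ_2)$, which obstructs lifting $\rho$ so that the peripheral subgroups have unipotent images. Both classes are recalled in Section~\ref{sec:obs}.

\begin{theorem}[{Hodgson--Kricker--Siejakowski \cite[Theorem~1.4]{HKS}}]\label{main}
There are maps
\[
\Phi\colon\SA(\T)\to H^2(M;\ZZ_2),\qquad
\Phi_0\colon\SA_0(\T)\to H^2(M,\partial M;\ZZ_2)
\]
with the following properties.
\begin{enumerate}[(i)]
\item Both maps are continuous, their targets being discrete.
\item $\Phi_0$ induces a bijection from $\pi_0(\SA_0(\T))$ to $H^2(M,\partial M;\ZZ_2)$, and $\Phi$ induces a bijection from $\pi_0(\SA(\T))$ to the kernel of the restriction $\iota^*\colon H^2(M;\ZZ_2)\to H^2(\partial M;\ZZ_2)$.
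\item Let $z$ be an algebraic solution of Thurston's gluing equations on $\T$, with representation $\rho$, and put $\omega=z/|z|$. Then $\Phi(\omega)=\Obs(\rho)$. If $\rho$ is boundary-parabolic, then $\omega\in\SA_0(\T)$ and $\Phi_0(\omega)=\Obs_0(\rho)$.
\end{enumerate}
\end{theorem}

We prove this by parametrising the two spaces. An angle structure assigns directions to the sides of the boundary triangles. Comparing the two ends of each side gives a $1$-cocycle on $\partial M$, and we choose a cocycle $h$ which is a square root of it. Given $h$, the directions are determined up to one sign for each face of $\T$. These signs form a $2$-cocycle $\sigma$, because opposite edges of a tetrahedron carry equal angles. Since $h$ ranges over a connected group, only the class of $\sigma$ distinguishes components.

\subsection{Relation to earlier work}

The only previous proof of Theorem~\ref{main} known to us is that of \cite{HKS}. It builds on Neumann's computation of the homology of the chain complex of a triangulation \cite[\S\S4--6]{Neumann}. Neumann's existence theorem for integer angle structures is extended in order to find, in each component, a $\{\pm1\}$-valued point satisfying a parity condition. These points are converted into cocycles on a complex of doubly truncated tetrahedra, and part~(iii) is then proved with strong flattenings. The proof below uses none of these results. Beyond the definitions of $\rho$, $\Obs$ and $\Obs_0$, it needs only cellular cohomology and the exact sequence of a pair. It produces the same maps (Remark~\ref{rem:same}).

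Our formulas are adapted from the theory of Ptolemy coordinates, whose resemblance to the theorem is pointed out in \cite{HKS}. Zickert \cite[\S3]{Zickert} recovered the labels of the long edges of a truncated tetrahedron from those of the short edges by taking square roots, and noted that this leaves a sign on each hexagon. Garoufalidis, Thurston and Zickert \cite{GTZ} treated such signs as obstruction cocycles; see also \cite{GGZ}. Yoon \cite{Yoon} used a boundary cocycle to handle representations which are not boundary-parabolic, and our formula \eqref{eq:u} is a signed and normalised form of his hexagon relation \cite[Proposition~2.1]{Yoon}. In those works the coordinates satisfy an additive Ptolemy relation and describe representations. What we add is that, with the additive relation dropped, the same monomials give \emph{all} angle structures, and that the fibres of this parametrisation can be found directly.

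%======================================================================
\section{Preliminaries on truncated triangulations and angle structures}
%======================================================================

All coefficient groups are written multiplicatively, and $\ZZ_2$ is identified with $\{\pm1\}$. The letter $A$ stands for either $S^1$ or $\CC^*$.

\subsection{Cochains on the truncated triangulation}

Truncating the ideal vertices of $\T$ gives a cell decomposition $X$ of $M$. Its vertices, \emph{short edges} and triangles make up $\partial X$. The remaining cells are the \emph{long edges}, the hexagons and the truncated tetrahedra. The long edges are disjoint arcs which contain all the vertices. Each short edge occurs exactly once as a side of a hexagon.

We use $i,j,k,l$ for the vertices of a tetrahedron, and $i,j,k$ for those of a face, always \emph{before} identifications. Let $ij$ be the vertex of $X$ near $i$ on the edge from $i$ to $j$, and let $ijk$ be the short edge oriented from $ij$ to $ik$. The six orderings of the vertices of a face thus name six distinct oriented short edges, and the boundary of its hexagon is
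\begin{equation}\label{eq:hex}
ij\to ik\to ki\to kj\to jk\to ji\to ij .
\end{equation}
Fix an orientation of each long edge. Put $\eps_{ij}=1$ if it points from $ij$ to $ji$, and $\eps_{ij}=-1$ otherwise. The sign $\eps_{ijk}=\eps_{ij}\eps_{jk}\eps_{ki}$ is then alternating in $i,j,k$.

A $1$-cochain $h$ on $\partial X$ satisfies $h_{ikj}=h_{ijk}^{-1}$. It is a cocycle if $h_{ijk}h_{ikl}=h_{ijl}$. It is a coboundary if it has the form $(\delta\mu)_{ijk}=\mu_{ij}/\mu_{ik}$, or equivalently if its product $h(\gamma)$ along every loop $\gamma$ is $1$. We write $Z(A)\supset B(A)$ for the groups of $A$-valued $1$-cocycles and $1$-coboundaries on $\partial X$, and likewise $Z(\pm1)\supset B(\pm1)$.

A cochain $\sigma\in C^2(X,\partial X;\ZZ_2)$ is a choice of sign $\sigma_{ijk}$ for each face, independent of the order of $i,j,k$. It is a cocycle if the four signs on each tetrahedron have product $1$. Let $\Sigma$ be the finite group of these cocycles. For $a\in Z(\pm1)$, put
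\[
(\Delta a)_{ijk}=a_{ijk}\,a_{jki}\,a_{kij}.
\]
This is the coboundary of $a$ extended by $1$ on the long edges. So $\Delta a\in\Sigma$, and $\Delta$ induces the connecting homomorphism $H^1(\partial M;\ZZ_2)\to H^2(M,\partial M;\ZZ_2)$.

\begin{lemma}\label{lem:cochains}
\begin{enumerate}[(i)]
\item The topological groups $Z(A)$ and $B(A)$ are isomorphic to finite powers of $A$. In particular, each is connected and contains a square root of each of its elements.
\item A cocycle $\sigma\in\Sigma$ is trivial in $H^2(M,\partial M;\ZZ_2)$ if and only if $\sigma\in\Delta B(\pm1)$. It is trivial in $H^2(M;\ZZ_2)$ if and only if $\sigma\in\Delta Z(\pm1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $B_1\subset Z_1\subset C_1$ be the integral $1$-boundaries, $1$-cycles and $1$-chains of $\partial X$. Then $Z(A)=\Hom(C_1/B_1,A)$ and $B(A)=\Hom(C_1/Z_1,A)$. The group $C_1/Z_1$ is free because it embeds in $C_0$. As $Z_1/B_1=H_1(\partial M;\ZZ)$ is free, so is $C_1/B_1$.

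(ii) For a $\{\pm1\}$-valued $\mu$, the cocycle $\Delta(\delta\mu)$ is the coboundary of the relative cochain with values $\mu_{ij}\mu_{ji}$ on the long edges. Every relative $1$-cochain has this form, since the long edges are disjoint. This proves the first claim. The second follows from it and the exact sequence of the pair $(M,\partial M)$.
\end{proof}

\subsection{Angle structures and Thurston's equations}\label{sec:thurston}

Definitions~\ref{def:SA} and~\ref{def:SA0} make sense for functions $z\colon Q(\T)\to A$, and define \emph{$A$-valued angle structures}. Let $\square$ face the edge from $i$ to $j$. Put $z_{ijkl}=z(\square)$ if $ij,ik,il$ run anticlockwise as seen from $i$, and $z_{ijkl}=z(\square)^{-1}$ otherwise. This identifies functions on $Q(\T)$ with families $(z_{ijkl})$ satisfying
\begin{equation}\label{eq:sym}
z_{ijlk}=z_{jikl}=z_{ijkl}^{-1},\qquad z_{klij}=z_{ijkl}.
\end{equation}
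The tetrahedron equations become $z_{ijkl}z_{iklj}z_{iljk}=-1$. The edge equations say that the values of $z$ at the corners around any vertex of $\partial X$ have product $1$.

An \emph{algebraic solution of Thurston's gluing equations} is a $\CC^*$-valued angle structure with $z(\square')=1/(1-z(\square))$ for all $\square$. Its representation $\rho$ is defined, up to conjugacy, by developing the tetrahedra of the universal cover \cite{Yoshida}. That is, there is a $\rho$-equivariant map $\xi$ from the ideal vertices of the lifted triangulation to $\CC\cup\{\infty\}$ such that, in every lifted tetrahedron,
\begin{equation}\label{eq:dev}
(\xi_i,\xi_j,\xi_k,\xi_l)\ \text{is M\"obius equivalent to}\ (\infty,0,1,z_{ijkl}).
\end{equation}

%======================================================================
\section{Spaces of angle structures: parametrisation and components}
%======================================================================

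This section proves parts (i) and (ii) of Theorem~\ref{main}. In Section~\ref{sec:sides} we pass from angles to sides, in Section~\ref{sec:param} we solve for the sides, and in Section~\ref{sec:maps} we read off the components.

\subsection{Side vectors}\label{sec:sides}

\begin{definition}
A \emph{system of side vectors} for an $A$-valued angle structure $z$ is a function $u$ from the oriented short edges to $A$ such that
\begin{equation}\label{eq:side}
u_{ijl}=z_{ijkl}\,u_{ijk},\qquad u_{ijk}\,u_{jik}=-1 .
\end{equation}
Its \emph{transport} is the $1$-cochain $t_{ijk}=-u_{ijk}/u_{ikj}$ on $\partial X$.
\end{definition}

One may picture $u_{ijk}$ as the edge $ijk$ drawn in a copy of $\CC$ centred at $ij$. The transport compares the drawings made at the two ends of that edge.

\begin{lemma}\label{lem:side}
Let $z$ be an $A$-valued angle structure.
\begin{enumerate}[(i)]
\item A system of side vectors $u$ for $z$ exists. Any other has the form $\lambda_{ij}u_{ijk}$, where $\lambda$ is an $A$-valued function on the vertices with $\lambda_{ij}\lambda_{ji}=1$.
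\item The transport $t$ of $u$ lies in $Z(A)$. It lies in $B(A)$ if and only if $z$ is peripherally trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Treat each long edge separately. At one end $ij$, choose the value of $u$ on one outgoing short edge and continue around the vertex by the first equation of \eqref{eq:side}. This closes up by the edge equation. The second equation then defines $u$ on the short edges leaving $ji$, and the first holds there too since $z_{jikl}=z_{ijkl}^{-1}$. Only the initial value was free, which gives the second claim.

(ii) The first equation of \eqref{eq:side} gives
\begin{equation}\label{eq:tri}
t_{ijk}\,t_{ikl}\,t_{ilj}
=-\frac{u_{ijk}}{u_{ijl}}\,\frac{u_{ikl}}{u_{ikj}}\,\frac{u_{ilj}}{u_{ilk}}
=-\bigl(z_{ijkl}\,z_{iklj}\,z_{iljk}\bigr)^{-1},
\end{equation}
so $t$ is a cocycle by the tetrahedron equations.

Let $\gamma$ be a peripheral curve. Each time it crosses a short edge, orient that edge from the left of $\gamma$ to its right. Suppose that $\gamma$ enters a triangle through $e$ and leaves through $e'$, and name the vertices so that it passes around $ij$ from the side $ijk$ to the side $ijl$. This passage contributes $z_{ijkl}=u_{ijl}/u_{ijk}$ to the angle-holonomy. If $ij$ is on the left, the contribution is $u(e')/u(e)$. If $ij$ is on the right, then $e=ikj$ and $e'=ilj$, and the contribution is
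\[
\frac{t_{ijl}\,u_{ilj}}{t_{ijk}\,u_{ikj}}=t_{ikl}\,\frac{u(e')}{u(e)} .
\]
Around $\gamma$ the factors $u(e')/u(e)$ cancel. The edges $ikl$ arising in the second case join the successive left endpoints, so they form a loop homotopic to $\gamma$. Hence the angle-holonomy equals $t(\gamma)$. The claim follows because peripheral curves generate $H_1(\partial M;\ZZ)$.
\end{proof}

\subsection{The parametrisation}\label{sec:param}

For $h\in Z(A)$ and $\sigma\in C^2(X,\partial X;\ZZ_2)$, define
\begin{equation}\label{eq:u}
u(h,\sigma)_{ijk}=\sigma_{ijk}\,\eps_{ijk}\,\frac{h_{ijk}\,h_{jki}}{h_{kij}} .
\end{equation}

\begin{lemma}\label{lem:solve}
Let $h\in Z(A)$.
\begin{enumerate}[(i)]
\item The functions $u(h,\sigma)$ are exactly the $A$-valued solutions of
\begin{equation}\label{eq:face}
u_{ijk}\,u_{jik}=-1,\qquad u_{ijk}=-h_{ijk}^2\,u_{ikj}.
\end{equation}
\item $u(h,\sigma)$ is a system of side vectors for some angle structure if and only if $\sigma\in\Sigma$.
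\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $v=u(h,1)$ is a solution, because
\[
v_{jik}=-\eps_{ijk}\frac{h_{kij}}{h_{ijk}h_{jki}},\qquad
v_{ikj}=-\eps_{ijk}\frac{h_{jki}}{h_{ijk}h_{kij}} .
\]
So a product $rv$ is a solution if and only if $r_{ijk}r_{jik}=1$ and $r_{ijk}=r_{ikj}$. On a given face, the second condition says that $r_{ijk}=r_i$ depends only on the first index. The first condition then reads $r_ir_j=r_jr_k=r_kr_i=1$, which means that $r_i=r_j=r_k=\pm1$.

(ii) Put $u=u(h,\sigma)$ and $z_{ijkl}=u_{ijl}/u_{ijk}$. These ratios satisfy $z_{ijlk}=z_{jikl}=z_{ijkl}^{-1}$, and their product around a vertex telescopes to $1$. They satisfy the tetrahedron equations by \eqref{eq:tri}, since $t=h^2$ is a cocycle. So they define an angle structure exactly when the remaining condition $z_{klij}=z_{ijkl}$ of \eqref{eq:sym} holds. By \eqref{eq:u} and the cocycle condition for $h$,
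\begin{equation}\label{eq:P}
z_{ijkl}=\sigma_{ijk}\sigma_{ijl}\cdot
\eps_{ik}\eps_{il}\eps_{jk}\eps_{jl}\cdot
h_{ikl}\,h_{jlk}\,h_{kij}\,h_{lji}.
\end{equation}
Exchanging $(i,j)$ with $(k,l)$ preserves the product of the four $\eps$'s and that of the four $h$'s. The condition is therefore $\sigma_{ijk}\sigma_{ijl}=\sigma_{kli}\sigma_{klj}$, which says that $\sigma$ is a cocycle.
\end{proof}

For $h\in Z(A)$ and $\sigma\in\Sigma$, let $P(h,\sigma)$ denote the angle structure \eqref{eq:P}. It depends continuously on $h$, and its system of side vectors $u(h,\sigma)$ has transport $h^2$.

\begin{proposition}\label{prop:onto}
$P$ maps $Z(A)\times\Sigma$ onto the set of all $A$-valued angle structures, and it maps $B(A)\times\Sigma$ onto the set of peripherally trivial ones.
\end{proposition}

\begin{proof}
Given an angle structure $z$, take side vectors $u$ with transport $t$. By Lemmas~\ref{lem:side}(ii) and~\ref{lem:cochains}(i), we can write $t=h^2$ with $h\in Z(A)$, and with $h\in B(A)$ if $z$ is peripherally trivial. Then $u$ solves \eqref{eq:face}, so Lemma~\ref{lem:solve} gives $u=u(h,\sigma)$ with $\sigma\in\Sigma$. Thus $z=P(h,\sigma)$. Conversely, if $h\in B(A)$, then $P(h,\sigma)$ is peripherally trivial by Lemma~\ref{lem:side}(ii).
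\end{proof}

\subsection{The obstruction maps and the components}\label{sec:maps}

\begin{lemma}\label{lem:fibres}
Let $\Gamma$ stand for either $Z$ or $B$, and let $\sigma,\sigma'\in\Sigma$. The sets $P(\Gamma(S^1),\sigma)$ and $P(\Gamma(S^1),\sigma')$ are equal if $\sigma/\sigma'\in\Delta\Gamma(\pm1)$, and are disjoint otherwise.
\end{lemma}

\begin{proof}
Substitution in \eqref{eq:u} gives
\begin{align}
u(ah,\sigma)&=u(h,\sigma\,\Delta a)&&\text{if } a\in Z(\pm1),\label{eq:sign}\\
u(h\,\delta\mu,\sigma)_{ijk}&=\mu_{ij}^2\,u(h,\sigma)_{ijk}&&\text{if }\mu_{ij}\mu_{ji}=1\text{ on all long edges}.\label{eq:gauge}
\end{align}
The first claim follows from \eqref{eq:sign}. For the second, suppose that $P(h,\sigma)=P(h',\sigma')$ with $h,h'\in\Gamma(S^1)$. The two systems of side vectors differ by some $\lambda$ as in Lemma~\ref{lem:side}(i). Taking one square root for each long edge, we find $\mu$ with $\mu^2=\lambda$ and $\mu_{ij}\mu_{ji}=1$. By \eqref{eq:gauge}, after replacing $h$ with $h\,\delta\mu\in\Gamma(S^1)$ we have $u(h,\sigma)=u(h',\sigma')$.

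The transports now agree, so $a=h'/h$ takes values $\pm1$. It is a cocycle, and when $\Gamma=B$ it has product $1$ along every loop. Hence $a\in\Gamma(\pm1)$. Finally, \eqref{eq:sign} gives $u(h,\sigma)=u(h,\sigma'\Delta a)$, so $\sigma=\sigma'\Delta a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, parts (i) and (ii)]
For $\sigma\in\Sigma$, set
\begin{equation}\label{eq:Phi}
\begin{aligned}
\Phi\bigl(P(h,\sigma)\bigr)&=[\sigma]\in H^2(M;\ZZ_2),&& h\in Z(S^1),\\
\Phi_0\bigl(P(h,\sigma)\bigr)&=[\sigma]\in H^2(M,\partial M;\ZZ_2),&& h\in B(S^1).
\end{aligned}
\end{equation}
By Proposition~\ref{prop:onto}, these formulas cover all of $\SA(\T)$ and $\SA_0(\T)$. By Lemmas~\ref{lem:fibres} and~\ref{lem:cochains}(ii), they are unambiguous, and the fibres over $[\sigma]$ are $P(Z(S^1),\sigma)$ and $P(B(S^1),\sigma)$ respectively. Each such fibre is a continuous image of a torus, so it is closed and connected. There are finitely many fibres, so they are also open, and they are the components.

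Thus both maps are continuous and are injective on $\pi_0$. Every $\sigma\in\Sigma$ occurs in \eqref{eq:Phi}. Hence $\Phi_0$ is onto, and the image of $\Phi$ is the image of $H^2(M,\partial M;\ZZ_2)\to H^2(M;\ZZ_2)$, which is $\Ker\iota^*$.
\end{proof}

The next two remarks are not needed for the theorem.

\begin{remark}
The components are tori of dimension $N+n$ for $\SA(\T)$ and $N-n$ for $\SA_0(\T)$, as stated in \cite[Theorem~1.3]{HKS}. Indeed, $X$ has $N$ long edges and $2N$ vertices, so $Z(S^1)$ and $B(S^1)$ have dimensions $2N+n$ and $2N-n$. The map $h\mapsto P(h,\sigma)/P(1,\sigma)$ is a homomorphism. By the proof of Lemma~\ref{lem:fibres}, its kernel contains $\{\delta\mu:\mu_{ij}\mu_{ji}=1\}$ with finite index. This subgroup has dimension $N$, since $\delta\mu=1$ forces $\mu^2=1$ by \eqref{eq:gauge}.
\end{remark}

\begin{remark}\label{rem:same}
The maps \eqref{eq:Phi} agree with those of \cite[\S3.4]{HKS}, which send the component of $(-1)^\alpha$ to $[\mathrm{rect}(\alpha)]$ whenever $\alpha$ has even parity. To see this, use the alternating signs $s_{ijk}=\sigma_{ijk}\eps_{ijk}$ to orient, and hence co-orient, the faces. The angle $P(1,\sigma)_{ijkl}=s_{ijk}s_{ijl}$ is $-1$ exactly when the two faces point both into or both out of the tetrahedron. A closed normal path meets an even number of such reversals, so $P(1,\sigma)=(-1)^\alpha$ with $\alpha$ of even parity. In the doubly truncated complex, give the sign $s_{ijk}\eps_{ij}$ to the long side from $i$ to $j$ of the large hexagon $ijk$. The coboundary of this relative cochain is $\sigma$ on the large hexagons and $(-1)^\alpha$ on the rectangles. Hence $[\mathrm{rect}(\alpha)]=[\sigma]$.
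\end{remark}

%======================================================================
\section{Obstruction cocycles from side vectors}\label{sec:obs}
%======================================================================

It remains to show that $\sigma$ is an obstruction cocycle when $P(h,\sigma)$ solves Thurston's equations. We recall the definitions; see \cite{Culler}, \cite[\S9.1]{GTZ} or \cite[\S\S1.2 and~4.1]{HKS}. Represent $\rho$ by a $\PSLC$-valued $1$-cocycle on $X$, and lift each edge label to $\SLC$, reversed edges receiving inverse matrices. The product around each $2$-cell is $\pm I$, and these signs represent $\Obs(\rho)$. If $\rho$ is boundary-parabolic and the lifts restrict on $\partial X$ to an $\SLC$-cocycle with unipotent holonomy, then the signs form a relative cocycle, which represents $\Obs_0(\rho)$.

\begin{proof}[Proof of Theorem~\ref{main}, part (iii)]
By Proposition~\ref{prop:onto} with $A=\CC^*$, we can write $z=P(h,\sigma)$ with $h\in Z(\CC^*)$ and $\sigma\in\Sigma$. Formula \eqref{eq:P} gives $\omega=P(h/|h|,\sigma)$, so $\Phi(\omega)=[\sigma]$. Put $u=u(h,\sigma)$. Label the short edge $ijk$ by $\beta_{ijk}$ and the long edge from $ij$ to $ji$ by $\eps_{ij}S$, where
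\[
\beta_{ijk}=\begin{bmatrix}h_{ijk}&u_{ijk}/h_{ijk}\\0&1/h_{ijk}\end{bmatrix},
\qquad
S=\begin{bmatrix}0&-1\\1&0\end{bmatrix}.
\]
Reversing an edge inverts its label, by \eqref{eq:face} and because $S^{-1}=-S$.

\Step{Step 1: the labels lift a cocycle representing $\rho$.}
For a vertex $ij$ of the universal cover of $X$, let $g_{ij}$ be the M\"obius transformation with
\[
g_{ij}\colon(\infty,\,0,\,u_{ijk})\mapsto(\xi_i,\,\xi_j,\,\xi_k).
\]
By \eqref{eq:dev}, it sends $u_{ijl}=z_{ijkl}u_{ijk}$ to $\xi_l$, so it does not depend on which face around the edge is used. The $g_{ij}$ are $\rho$-equivariant. Hence the elements $g_p^{-1}g_q$, attached to the edges $p\to q$, descend to a cocycle on $X$ which represents $\rho$. We have
\begin{align*}
g_{ij}^{-1}g_{ji}&\colon(\infty,\,0,\,u_{jik})\mapsto(0,\,\infty,\,u_{ijk}),\\
g_{ij}^{-1}g_{ik}&\colon(\infty,\,0,\,u_{ikj})\mapsto(\infty,\,u_{ijk},\,0).
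\end{align*}
By \eqref{eq:face}, these are the maps $w\mapsto-1/w$ and $w\mapsto h_{ijk}^2w+u_{ijk}$. They are the images of $S$ and $\beta_{ijk}$ in $\PSLC$, as required.

\Step{Step 2: the cocycle of signs is $\sigma$.}
By Step~1, the product around any $2$-cell is $\pm I$, so one diagonal entry determines it. Around a triangle that entry is $1$, since $h$ is a cocycle. Around the hexagon \eqref{eq:hex}, the product is
\[
\eps_{ik}\eps_{kj}\eps_{ji}\,(\beta_{ijk}S)(\beta_{kij}S)(\beta_{jki}S),
\qquad\text{where}\quad
\beta S=\begin{bmatrix}u/h&-h\\1/h&0\end{bmatrix}.
\]
By \eqref{eq:u}, its lower right entry is
\[
(-\eps_{ijk})\cdot\frac1{h_{ijk}}\cdot\frac{u_{kij}}{h_{kij}}\cdot(-h_{jki})=\sigma_{ijk}.
\]
Therefore $\Obs(\rho)=[\sigma]=\Phi(\omega)$.

\Step{Step 3: the boundary-parabolic case.}
The product of the labels along a loop $\gamma$ in $\partial X$ is upper triangular, with diagonal entries $h(\gamma)^{\pm1}$. If $\rho$ is boundary-parabolic, this matrix has trace $\pm2$, so $h(\gamma)^2=1$. Thus the transport $h^2$ is a coboundary, and $z$ is peripherally trivial by Lemma~\ref{lem:side}(ii). By Proposition~\ref{prop:onto}, we may therefore choose the pair $(h,\sigma)$ at the outset with $h\in B(\CC^*)$.

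With this choice $h/|h|\in B(S^1)$, so $\omega\in\SA_0(\T)$ and $\Phi_0(\omega)=[\sigma]$. Moreover, $h(\gamma)=1$ for all $\gamma$, so the $\SLC$-cocycle $\beta$ on $\partial X$ has unipotent holonomy. Step~2 now gives $\Obs_0(\rho)=[\sigma]=\Phi_0(\omega)$.
\end{proof}

%======================================================================
\section{Example: the figure-eight knot complement}
%======================================================================

When $h=\delta\mu$, put $c_{ij}=\eps_{ij}\mu_{ij}\mu_{ji}$, so that $c_{ji}=-c_{ij}$. Formula \eqref{eq:P} becomes
\begin{equation}\label{eq:ptolemy}
z_{ijkl}=\sigma_{ijk}\sigma_{ijl}\,\frac{c_{ik}\,c_{jl}}{c_{il}\,c_{jk}} .
\end{equation}
Up to the convention for cross-ratios, this is the expression for shapes in Ptolemy coordinates \cite{GTZ,GGZ}. For a fixed $\sigma$, it sweeps out a component of $\SA_0(\T)$ as the $c_{ij}$ range freely over $S^1$.

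The figure-eight knot complement is built from a positively ordered tetrahedron $0123$ and a negatively ordered tetrahedron $0'1'2'3'$ by the face pairings
\[
012\sim0'2'3',\qquad 013\sim1'2'3',\qquad 023\sim0'1'2',\qquad 123\sim0'1'3'.
\]
Its edges are $\{02,12,13,0'1',0'3',2'3'\}$ and $\{01,03,23,0'2',1'2',1'3'\}$. Their coboundaries are supported on the faces $\{013,023\}$ and $\{012,123\}$ respectively. Since $\Sigma$ has order $8$, the group $H^2(M,\partial M;\ZZ_2)$ has order $2$. Its classes are represented by
\[
\sigma_{012}=\sigma_{013}=1,\qquad \sigma_{023}=\sigma_{123}=s,\qquad s=\pm1 .
\]
Only the ratio of the two edge variables enters \eqref{eq:ptolemy}, so take $c=x$ on the first edge and $c=1$ on the second. In both tetrahedra, the angles at the edges $01$, $02$, $03$ are then
\[
\bigl(x,\ -sx,\ sx^{-2}\bigr),\qquad x\in S^1 .
\]
Thus $\SA_0(\T)$ consists of two circles, one for each value of $s$. In the complete hyperbolic structure all shapes equal $e^{\pi\sqrt{-1}/3}$, which forces $s=-1$. Its obstruction class is therefore non-trivial, in agreement with \cite[Corollary~2.4]{Calegari}.

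\end{document}
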